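\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\ensuremath{\langle \R,+,<,1\rangle}}
\newcommand{\Ls}{\ensuremath{\langle \R,+,<,\Z\rangle}}
\DeclareMathOperator{\Str}{Str}

\title{A Short Proof of the B\`es--Choffrut Characterization\\ of Definability in the Theory of Real Addition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

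\begin{abstract}
A point is singular for a relation $X\subseteq\R^n$ if there is no direction along which $X$ is invariant near that point. B\`es and Choffrut proved that $X$ is definable in \Ss\ exactly when its singular points form a finite subset of $\Q^n$ and its sections by the hyperplanes $x_i=c$, with $c\in\Q$, are all definable.

We give a short proof of this theorem. To each point we attach the affine subspace along which $X$ is locally invariant, and we show that all these subspaces are spanned by members of one finite family of rational subspaces. Apart from quantifier elimination, the argument needs only linear algebra and the connectedness of convex sets. It also shows that $2n$ sections are enough: those by the hyperplanes bounding a cube around the singular points.
\end{abstract}

\section{Introduction}

Muchnik \cite{Muc03} showed that Presburger definability of a relation on the integers can be read from two kinds of information: its sections, and its local periodicity. His criterion is itself a first-order property of the relation, and he deduced an algorithm which decides whether a relation given by a finite automaton is Presburger-definable.

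B\`es and Choffrut found the counterpart of this criterion for the structure \Ss. The role of periods is played by \emph{strata}, the directions along which a relation $X\subseteq\R^n$ is invariant near a given point. A point with no nonzero stratum is \emph{singular}. After treating \Ls-definable relations in \cite{BC21}, they proved in \cite[Section 4.2]{BC22} that an arbitrary relation is \Ss-definable if and only if its singular points are finite in number (FSP), its rational sections are \Ss-definable (DS), and its singular points are rational (RSP). This is the main theorem of \cite{BC22}, from which the definable criteria and decidability results of that paper are derived. Our purpose is to give a simpler proof of it.

The only earlier proof we know is the original one, which runs as follows. Two points are said to have the same neighborhood type if $X$ looks the same around them up to translation. One shows first that the spaces of strata have rational bases, a property called (RB). One shows next that there are finitely many types. This takes an induction on $n$ for the ``isolated parts'' of the types, then a second induction, on the dimension of the types, which uses an adjacency relation and a compactness argument around singular points. Finally each type is defined by a formula describing polygonal paths which lead to types of smaller dimension.

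We do not classify neighborhoods. We retain only the \emph{flat} of a point $x$, the affine subspace through $x$ directed by the strata at $x$. If the flats are rational and finite in number, then their equations cut $\R^n$ into convex cells on which membership in $X$ is locally constant, hence constant, and so $X$ is definable. The advantage of flats is that an affine subspace is determined by any subset which spans it. We enclose the singular points in a cube and show that each flat is spanned by singular points and by subspaces supplied by the sections along the $2n$ hyperplanes bounding the cube. There are finitely many such generators and they are rational, so finiteness and rationality come together, from one induction on the dimension of the flat.

Section \ref{sec:prelim} fixes notation and states quantifier elimination, the only result that we quote without proof. Section \ref{sec:local} proves two elementary lemmas on strata. The theorem is proved in Section \ref{sec:main}, where we also record the sharper statement which the proof gives.

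\subsubsection*{Other related work.}

Several ingredients come from B\`es and Choffrut, and are proved again here. Lemma \ref{le:local} collects facts from \cite[Section 3]{BC21} and \cite[Section 3.1]{BC22}, Lemma \ref{le:section} is a form of a lemma in \cite[Section 3.2]{BC22}, and the first half of Proposition \ref{pr:frame} follows the proof of \cite[Proposition 4.6]{BC21}. The drop of dimension at the boundary of a type appears in \cite[Corollary 5.6]{BC21}. The proof of (RB) in \cite{BC22} already recovers strata from transversal sections, and in particular cuts a line by two parallel hyperplanes. There the hyperplanes are chosen close to the point under study, whereas ours are fixed in advance.

For sets already known to be polyhedral, the affine subspace attached to the local shape at a point is a familiar tool; see Bieri and Nef \cite{BN88}, and Boigelot, Brusten and Degbomont \cite{BBD12}. Our induction resembles the classical one which generates a closed convex set from its faces of smaller dimension \cite[Section 18]{Roc70}. In a related direction, Kedlaya and Tynan \cite{KT08} detect convex polyhedral functions with integer slopes from their restrictions to lines.

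\section{Preliminaries}\label{sec:prelim}

We fix $n\geq1$, put $|x|=\max_i|x_i|$ for $x\in\R^n$, and write $B(x,r)=\{y : |y-x|<r\}$. The characteristic function of $X\subseteq\R^n$ is $\chi_X$. \emph{Definable} always means first-order definable without parameters in \Ss.

A \emph{rational form} is a function $x\mapsto a_0+a_1x_1+\dots+a_nx_n$ with all $a_i\in\Q$. A finite set $\Lambda$ of rational forms partitions $\R^n$ into \emph{$\Lambda$-cells}: two points lie in the same cell if each form in $\Lambda$ has the same sign (negative, zero or positive) at both. There are finitely many cells, and each is convex and definable. Quantifier elimination can therefore be stated as follows.

\begin{theorem}[\cite{FR75}]\label{th:qe}
A relation $X\subseteq\R^n$ is definable if and only if it is a union of $\Lambda$-cells for some finite set $\Lambda$ of rational forms.
\end{theorem}

A \emph{rational subspace} is the set of common zeros of finitely many rational forms; it may be $\emptyset$ or $\R^n$. By Gaussian elimination, the rational subspaces are exactly the affine hulls of the finite subsets of $\Q^n$. The \emph{span} of a family of affine subspaces is the affine hull of their union. Thus the intersection and the span of finitely many rational subspaces are rational.

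\section{Local properties of relations}\label{sec:local}

In this section $X$ is an arbitrary subset of $\R^n$.

\subsection{Strata and flats}

\begin{definition}[\cite{BC21,BC22}]
A vector $v$ is a \emph{stratum} of $X$ at $x\in\R^n$ if there is $r>0$ such that $\chi_X(y)=\chi_X(z)$ whenever $y,z\in B(x,r)$ and $z-y\in\R v$. The set of strata at $x$ is written $\Str_X(x)$. The point $x$ is \emph{singular} if $\Str_X(x)=\{0\}$.
\end{definition}

For $v\neq0$, the points $y$ and $y+tv$ both tend to $x$ exactly when $(y,t)$ tends to $(x,0)$. Hence a vector $v$ is a stratum at $x$ if and only if
\begin{equation}\label{eq:stratum}
\chi_X(y+tv)=\chi_X(y)\quad\text{for all $(y,t)\in\R^n\times\R$ close enough to $(x,0)$.}
\end{equation}

\begin{definition}
The \emph{flat} of $x$ is $F_X(x)=x+\Str_X(x)$. The \emph{flats of $X$} are the sets $F_X(x)$ for $x\in\R^n$. We omit the subscript when the relation is $X$.
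\end{definition}

\begin{example}\label{ex:wedge}
Let $\alpha>0$ and let $X$ be the wedge $\{(x_1,x_2) : 0\leq x_2\leq\alpha x_1\}$. It has four flats. The origin is singular, so its flat is $\{0\}$. The flat of any other boundary point is the whole line $x_2=0$ or $x_2=\alpha x_1$ on which it lies. All remaining points, inside or outside $X$, have the flat $\R^2$.
\end{example}

\begin{lemma}\label{le:local}
Let $x\in\R^n$.
\begin{enumerate}[(i)]
\item $\Str(x)$ is a vector subspace, so $F(x)$ is an affine subspace.
\item $\Str(x)\subseteq\Str(y)$ for all $y$ close enough to $x$.
\item $\chi_X(y)=\chi_X(x)$ and $F(y)=F(x)$ for all $y\in F(x)$ close enough to $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the vector space generated by $\Str(x)$, and choose a basis $v_1,\dots,v_d$ of $V$ made of strata. Applying \eqref{eq:stratum} to each $v_i$ in turn gives $\chi_X(y+t_1v_1+\dots+t_dv_d)=\chi_X(y)$ when $y$ is close to $x$ and the $t_i$ are small. So there is $r>0$ such that
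\begin{equation}\label{eq:uniform}
\chi_X(y+w)=\chi_X(y)\quad\text{for all $y\in B(x,r)$ and all $w\in V$ with $|w|<r$.}
\end{equation}
Hence $V\subseteq\Str(y)$ for every $y\in B(x,r)$. This proves (ii) and, taking $y=x$, also (i). If $w\in V$ and $|w|<r$, then by \eqref{eq:uniform} the translation by $w$ maps $X\cap B(x,r)$ onto $X\cap B(x+w,r)$. Therefore $\chi_X(x+w)=\chi_X(x)$ and $\Str(x+w)=\Str(x)=V$, which proves (iii).
\end{proof}

\subsection{Relativization to hyperplanes}

We always regard the intersection of $X$ with a hyperplane $H$ as a subset of $\R^n$. It is a \emph{rational section} of $X$ if $H$ has an equation $x_i=c$ with $c\in\Q$. The next lemma says that when $H$ is transversal to a flat, invariance of $X\cap H$ along $H$ implies invariance of $X$.

\begin{lemma}\label{le:section}
Let $H$ be an affine hyperplane and let $x\in H$. If $F_X(x)\not\subseteq H$, then
\[
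H\cap F_{X\cap H}(x)\subseteq F_X(x).
\]
\end{lemma}

\begin{proof}
Choose $v\in\Str_X(x)$ not parallel to $H$, and let $\pi$ be the projection onto $H$ along $v$. Since $\pi$ is continuous and fixes $x$, we have $\chi_X(y)=\chi_{X\cap H}(\pi(y))$ for $y$ close to $x$. Let $w\in\Str_{X\cap H}(x)$ be parallel to $H$. Then $\pi(y+tw)=\pi(y)+tw$, so for $(y,t)$ close to $(x,0)$,
\[
\chi_X(y+tw)=\chi_{X\cap H}(\pi(y)+tw)=\chi_{X\cap H}(\pi(y))=\chi_X(y).
\]
Thus $w\in\Str_X(x)$.
\end{proof}

\section{Characterizations of definable relations}\label{sec:main}

\subsection{Characterization by flats}

\begin{definition}
A \emph{frame} for $X\subseteq\R^n$ is a finite family $\mathcal A$ of rational subspaces such that for every $x\in\R^n$ there is $A\in\mathcal A$ with $x\in A\subseteq F_X(x)$.
\end{definition}

\begin{proposition}\label{pr:frame}
A relation $X\subseteq\R^n$ is definable if and only if it has a frame.
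\end{proposition}

\begin{proof}
Suppose that $X$ is definable, and take $\Lambda$ as in Theorem \ref{th:qe}. For $x\in\R^n$, let $A_x$ be the set of common zeros of the forms in $\Lambda$ which vanish at $x$. There are finitely many such subspaces, and $x\in A_x$. Let $x+v\in A_x$, and let $(y,t)$ be close to $(x,0)$. A form in $\Lambda$ which vanishes at $x$ takes the same value at $y$ and $y+tv$. Every other form in $\Lambda$ has at both points the sign it has at $x$. So $y$ and $y+tv$ lie in the same cell, and $v$ is a stratum at $x$. Hence $A_x\subseteq F(x)$, and the $A_x$ form a frame.

Conversely, let $\mathcal A$ be a frame, and let $\Lambda$ be a finite set of rational forms containing a system of equations for each member of $\mathcal A$. Let $C$ be a $\Lambda$-cell. Given $x\in C$, choose $A\in\mathcal A$ with $x\in A\subseteq F(x)$. The equations of $A$ hold at $x$, hence throughout $C$, so $C\subseteq F(x)$. By Lemma \ref{le:local}(iii), the restriction of $\chi_X$ to $C$ is therefore locally constant. Since $C$ is convex, this restriction is constant. Thus $X$ is a union of $\Lambda$-cells.
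\end{proof}

\subsection{Characterization by singular points and sections}

\begin{theorem}[B\`es and Choffrut \cite{BC22}]\label{th:main}
For $n\geq1$, a relation $X\subseteq\R^n$ is \Ss-definable if and only if the following conditions hold.
\begin{description}
\item[\rm(FSP)] The set of singular points of $X$ is finite.
\item[\rm(DS)] All rational sections of $X$ are \Ss-definable.
\item[\rm(RSP)] All singular points of $X$ belong to $\Q^n$.
\end{description}
\end{theorem}

\begin{proof}
Suppose that $X$ is definable. Then (DS) is clear. By Proposition \ref{pr:frame}, $X$ has a frame. This frame contains $\{p\}$ for each singular point $p$, because $F(p)=\{p\}$. This gives (FSP) and (RSP).

\medskip
Conversely, assume the three conditions. Choose a rational $M>0$ such that $B(0,M)$ contains all singular points, and call \emph{walls} the $2n$ hyperplanes $x_i=\pm M$. For each wall $H$, the section $X\cap H$ is definable, so it has a frame $\mathcal A_H$. Put
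\[
\mathcal B=\bigl\{\{p\} : p\text{ is a singular point of }X\bigr\}\ \cup\ \bigl\{A\cap H : H\text{ is a wall and }A\in\mathcal A_H\bigr\}.
\]
By (FSP) and (RSP), $\mathcal B$ is a finite family of rational subspaces.

\begin{claim}\label{cl:span}
Every flat of $X$ is the span of the members of $\mathcal B$ which it contains.
\end{claim}

The claim implies that the flats of $X$ are rational and finite in number. They then form a frame, and $X$ is definable by Proposition \ref{pr:frame}.

\medskip
We prove the claim by induction on the dimension $d$ of the flat $F$. If $d=0$, then $F$ consists of a singular point and belongs to $\mathcal B$. Let $d\geq1$, let $G\subseteq F$ be the span of the members of $\mathcal B$ contained in $F$, and put
\[
U=\{x\in\R^n : F(x)=F\}.
\]
This is a nonempty subset of $F$, open in $F$ by Lemma \ref{le:local}(iii). We have two ways of finding points of $G$.

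\begin{enumerate}[(a)]
\item \emph{If $y\in\overline U\setminus U$, then $F(y)\subsetneq F$ and $y\in G$.}

Indeed $y\in F$, as $F$ is closed. Lemma \ref{le:local}(ii), applied at $y$, gives $\Str(y)\subseteq\Str(x)$ for some $x\in U$. So $F(y)\subseteq F$, and the inclusion is strict because $y\notin U$. By induction $F(y)$ is spanned by members of $\mathcal B$, whence $y\in F(y)\subseteq G$.

\item \emph{If $y\in U$ lies on a wall $H$ which does not contain $F$, then $y\in G$.}

Indeed, choose $A\in\mathcal A_H$ with $y\in A\subseteq F_{X\cap H}(y)$. Lemma \ref{le:section} gives $A\cap H\subseteq F$. Since $A\cap H\in\mathcal B$, we get $y\in A\cap H\subseteq G$.
\end{enumerate}

Note also that on any line some coordinate $x_i$ is nonconstant. The line then \emph{crosses} both walls $x_i=M$ and $x_i=-M$, that is, meets each of them in exactly one point.

\medskip\noindent\underline{Case $d=1$.}
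It suffices to find two distinct points of $G$. Let $J$ be a connected component of $U$. It is an open interval of the line $F$, and by (a) its endpoints are singular and belong to $G$. If $J$ has two endpoints, we are done. If it has exactly one, then $J$ is a half-line starting inside $B(0,M)$, so it crosses a wall, and (b) gives a second point of $G$. If it has none, then $J=F$ crosses two opposite walls, and (b) gives two points of $G$.

\medskip\noindent\underline{Case $d\geq2$.}
Suppose that $G\neq F$. Since $U$ is nonempty and open in $F$, there is a point $x\in U\setminus G$. Some line $L\subseteq F$ through $x$ misses $G$: if $G$ contains a line, take its parallel through $x$; otherwise $G$ has at most one point, which can be avoided because $d\geq2$. The nonempty set $L\cap U$ is open in $L$, and by (a) it is also closed in $L$. Hence $L\subseteq U$. But $L$ crosses a wall, so it meets $G$ by (b), a contradiction.

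\medskip
This proves the claim and the theorem.
\end{proof}

\begin{example}[Example \ref{ex:wedge} continued]
Take $M=1$. The section of the wedge by the wall $x_1=1$ is $\{1\}\times[0,\alpha]$, which is definable exactly when $\alpha\in\Q$. In that case $\mathcal B$ contains the origin and the two endpoints $(1,0)$ and $(1,\alpha)$, and each of the four flats is spanned by some of these three points.
\end{example}

\subsection{A formulation with finitely many sections}

The proof applied (DS) to the walls only. It therefore gives the following sharper statement.

\begin{corollary}\label{co:finite}
Let $X\subseteq\R^n$ satisfy {\rm(FSP)} and {\rm(RSP)}, and let $M>0$ be any rational number such that $B(0,M)$ contains all singular points of $X$. Then $X$ is \Ss-definable if and only if its $2n$ sections by the hyperplanes $x_i=\pm M$ are \Ss-definable.
\end{corollary}

The condition on $M$ cannot be dropped. The half-line issuing from $(2,2)$ in the direction $(1,\sqrt2)$ has $(2,2)$ as its only singular point and misses the four lines $x_i=\pm1$. It is not definable, since its section by $x_1=3$ is the single point $(3,2+\sqrt2)$.

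\end{document}
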